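# On the spectral radius of order-preserving homogeneous maps of finite-dimensional cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemmens and Nussbaum showed that the cone spectral radius of a continuous order-preserving homogeneous map depends continuously on the map when the cone is polyhedral, and that this can fail in infinite dimension. We settle the case they left open: continuity holds on every finite-dimensional closed cone. We construct invariant convex sets at a prescribed small height above a face of the cone. For Lipschitz maps in dimension $n$ we prove Hölder continuity with the optimal exponent $1/n$. We also disprove a conjecture of Lemmens, Lins, Nussbaum and Wortel on the orbits of maps of spectral radius $1$.

## 1. Introduction

Let $C$ be a closed convex cone containing no line in a real vector space $V$ of dimension $n\ge1$. Replacing $V$ by the span of $C$, we assume that the interior $C^\circ$ is nonempty. We write $x\le y$ when $y-x\in C$. Fix $\mathbf 1\in C^\circ$ and equip $V$ with the norm
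$$\|v\|=\min\{t\ge0:\ -t\mathbf 1\le v\le t\mathbf 1\},$$
whose closed unit ball is denoted by $B$.

A map $f:C\to C$ is *order-preserving* if $x\le y$ implies $f(x)\le f(y)$, and *homogeneous* if $f(tx)=tf(x)$ for $t\ge0$. Let $\mathcal H(C)$ be the set of continuous maps with these two properties, with the distance
$$\|f-g\|=\max_{x\in C\cap B}\|f(x)-g(x)\|.$$
The *cone spectral radius* of $f\in\mathcal H(C)$ is
$$r(f)=\lim_{k\to\infty}\|f^k(\mathbf 1)\|^{1/k}.$$
For a nonnegative matrix acting on $\mathbb R^n_+$ this is the Perron root. In general it is the largest eigenvalue of $f$ on $C$, and it is the central quantity of nonlinear Perron–Frobenius theory, see [LN12, Ch. 5].

The Perron root depends continuously on the matrix because it is a root of the characteristic polynomial. For nonlinear maps only upper semicontinuity is formal. Using the fixed point index, Lemmens–Nussbaum [LN13] proved that $r$ is continuous at $f$ when $r(f)$ is a limit from below of numbers that are not eigenvalues. This covers polyhedral cones, where there are finitely many eigenvalues. They also gave a compact map in infinite dimension at which $r$ is discontinuous. They left open the case of general finite-dimensional cones, see also [LN12, §5.5]. Their criterion can already fail on the cone of positive semidefinite $2\times2$ matrices (Section 6.1).

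A second question concerns the orbits of a single map. Lemmens–Lins–Nussbaum–Wortel [LLNW, Th. 1.2] proved a Denjoy–Wolff theorem for order-preserving homogeneous maps $f:C^\circ\to C^\circ$ with $r(f)=1$, under the assumption that some orbit is bounded or tends to infinity in norm. They conjectured that this assumption always holds, and proved it for polyhedral cones.

To our knowledge neither question had been answered. We answer both.

**Theorem 1.1.** *In finite dimension the cone spectral radius is continuous, and the conjecture of Lemmens–Lins–Nussbaum–Wortel is false. More precisely:*

**(a)** *For every cone $C$ as above, $r:\mathcal H(C)\to[0,\infty)$ is continuous.*

**(b)** *If $f,g\in\mathcal H(C)$ are $L$-Lipschitz, then*
$$|r(f)-r(g)|\le 8n\,L^{1-1/n}\,\|f-g\|^{1/n}.$$

**(c)** *Let $C$ be the cone of positive semidefinite real $2\times2$ matrices. There is $f\in\mathcal H(C)$ with $f(C^\circ)\subset C^\circ$ and $r(f)=1$ such that the orbit of the identity matrix is unbounded and has an accumulation point in $\partial C$.*

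Point (b) extends to nonlinear maps the Ostrowski–Elsner bound for the spectral radius of matrices [E]. Its constant does not depend on the cone. In Section 6 we check that the exponent is optimal, that (a) admits no general modulus of continuity, and that (a) fails for maps defined only on $C^\circ$. The cone in (c) has the smallest possible dimension, since cones of dimension at most $2$ are polyhedral.

The idea behind (a) resembles one in the work of Blayac–Marquis [BM] on cusps of convex projective manifolds. They compare an invariant convex set with a smaller invariant core by means of a *height function*. Convexity makes the logarithm of the height $1$-Lipschitz [BM, Lem. 4.2], and invariance leaves enough room to prescribe the height [BM, Prop. 5.4]. This yields an invariant convex set which is strictly larger than the core, yet so close to it far away that it inherits the degenerate behaviour of the core.

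For us the core is a face of $C$ on which $f$ grows slowly, and depth is the logarithm of the norm. Perturbations of $f$ with small spectral radius have invariant order intervals. We rescale these intervals so that their height above the face takes a prescribed small value. In the limit they stick out of the face, but far away they remain close enough to it to inherit its slow growth. By convexity they generate a strictly larger face of slow growth. After at most $n$ steps this face is the whole cone. The statements of [BM] do not apply to this setting, so we prove the versions we need.

For (b) we establish a differential inequality along a one-parameter family of invariant order intervals. For (c) we identify the projectivised cone with the hyperbolic plane and, as in [BM], choose a slowly varying function of the depth. The resulting orbit approaches one boundary point, alternately tangentially and nontangentially. A related oscillation of slopes was found for holomorphic semigroups by Betsakos [B] and by Contreras–Díaz-Madrigal–Gumenyuk [CDG]. Here the additional task is to lift the motion to an order-preserving map while controlling the norm.

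## 2. Invariant order intervals

The facts in this section are standard, see [LN12]. We include their short proofs.

### 2.1. Upper semicontinuity

The norm is monotone on $C$, and $x\le\|x\|\mathbf 1$. Hence $\|f^k(x)\|\le\|f^k(\mathbf 1)\|\,\|x\|$ for $f\in\mathcal H(C)$ and $x\in C$. In particular $\|f^k(\mathbf 1)\|$ is submultiplicative, so the limit defining $r(f)$ exists and equals $\inf_k\|f^k(\mathbf 1)\|^{1/k}$. We set
$$r(f,x)=\limsup_{k\to\infty}\|f^k(x)\|^{1/k}.$$
If $x\in C^\circ$, then $x$ lies between two positive multiples of $\mathbf 1$, so $r(f,x)=r(f)$.

**Fact 2.1.** *If $f_j\to f$ in $\mathcal H(C)$ and $y_j\to y$ in $C$, then $f_j^k(y_j)\to f^k(y)$ for every $k$. Consequently $\limsup_j r(f_j)\le r(f)$.*

*Proof.* The case $k=1$ follows from $\|f_j(y_j)-f(y_j)\|\le\|f_j-f\|\,\|y_j\|$ and the continuity of $f$. The general case follows by induction. Thus $r$ is an infimum of continuous functions. ∎

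### 2.2. Existence of invariant intervals

For $a\in C^\circ$, the order interval $[0,a]=\{x:0\le x\le a\}$ is a compact convex neighbourhood of $0$ in $C$. The following is one half of the Collatz–Wielandt formula.

**Fact 2.2.** *If $\rho>r(f)$, there is $a\in C^\circ$ with $f(a)\le\rho a$. In particular $f([0,a])\subset\rho\,[0,a]$.*

*Proof.* The map $f_\varepsilon(x)=f(x)+\varepsilon\|x\|\mathbf 1$ belongs to $\mathcal H(C)$, and $r(f_\varepsilon)\le\rho$ for small $\varepsilon>0$ by Fact 2.1. It sends $C\smallsetminus\{0\}$ into $C^\circ$. Brouwer's theorem on a compact convex base of $C$ gives $a\in C^\circ$ and $\lambda>0$ with $f_\varepsilon(a)=\lambda a$. Then $\lambda=r(f_\varepsilon)\le\rho$ and $f(a)\le\lambda a$. ∎

### 2.3. Faces

For $x\in C$, the span of the face of $x$ is the linear subspace
$$V_x=\{v\in V:\ -tx\le v\le tx\text{ for some }t\ge0\}.$$
It equals $V$ if and only if $x\in C^\circ$. If $x,x'\in C$ and $x\in V_{x'}$, then $V_x\subset V_{x'}$.

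**Fact 2.3.**

1. *For each $x\in C$ there is $A>0$ such that $v\le A\|v\|x$ for all $v\in V_x$.*
2. *If $D\subset C$ is convex and $x$ is in its relative interior, then $D\subset V_x$.*

*Proof.* The least admissible $t$ in the definition of $V_x$ is a norm on this finite-dimensional space, which gives the first point. For the second, let $y\in D$. For small $s>0$ we have $x-s(y-x)\in D\subset C$, so $0\le y\le(1+1/s)x$. ∎

## 3. How close to a face must an invariant set be?

### 3.1. The height function

Let $W\ne V$ be a linear subspace, and let $K\subset C$ be a compact convex neighbourhood of $0$ in $C$. The *height* of $K$ above $W$ at *depth* $t\in\mathbb R$ is
$$u_{K,W}(t)=\max\{\operatorname{dist}(y,W):\ y\in e^{-t}K\cap B\}.$$
It measures how far $K$ is from $W$, at the scale of vectors of norm $e^t$. Let $h_W$ be the maximum of $\operatorname{dist}(\cdot,W)$ on $C\cap B$. It is positive because $C$ spans $V$.

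The next lemma is our counterpart of [BM, Lem. 4.2].

**Lemma 3.1.** *Write $u=u_{K,W}$.*

1. *For $s\le t$ we have $e^{s-t}u(s)\le u(t)\le u(s)$. Thus $\log u$ is nonincreasing and $1$-Lipschitz.*
2. *Every $\eta\in(0,h_W)$ is a value of $u$.*
3. *Every $z\in e^{-t}K$ satisfies $\operatorname{dist}(z,W)\le u(t)\max(1,\|z\|)$.*

*Proof.* As $K$ is convex and contains $0$,
$$e^{s-t}\,(e^{-s}K\cap B)\ \subset\ e^{-t}K\cap B\ \subset\ e^{-s}K\cap B.$$
This proves the first point. Since $K$ is bounded, $u(t)\to0$ as $t\to+\infty$. Since $K$ is a neighbourhood of $0$ in $C$, we have $u(t)=h_W$ for $t$ sufficiently negative. The second point follows by continuity. For the third, note that $z/\max(1,\|z\|)$ belongs to $e^{-t}K\cap B$. ∎

### 3.2. Height and growth

Slow growth at one point gives an estimate at a fixed finite time, valid at all points of small height above its face.

**Lemma 3.2.** *Let $f\in\mathcal H(C)$, $x\in C$ and $\tau>r(f,x)$. There are $N\ge1$ and $\eta>0$ such that*
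$$\|f^N(y)\|\le\tau^N\|y\|\qquad\text{for all }y\in C\text{ with }\operatorname{dist}(y,V_x)\le\eta\|y\|.$$

*Proof.* Let $A$ be given by Fact 2.3. Choose $N$ with $\|f^N(2Ax)\|<\tau^N$. By continuity of $f^N$ on the closed cone, there is $\eta\in(0,1)$ such that
$$\|f^N(2Ax+\eta\mathbf 1)\|\le\tau^N.$$
By homogeneity we may assume $\|y\|=1$. Take $v\in V_x$ with $\|y-v\|\le\eta$. Then $\|v\|\le2$, so
$$y\le v+\eta\mathbf 1\le2Ax+\eta\mathbf 1.$$
We conclude because $f^N$ preserves the order. ∎

This estimate cannot be iterated as it stands, since $f^N(y)$ may have a larger height than $y$. The invariant sets of the next section prevent this.

## 4. Invariant convex sets at a prescribed height

Throughout this section we fix $0<\rho<\sigma$ and a sequence $f_j\to f$ in $\mathcal H(C)$ with $r(f_j)<\rho$ for all $j$. By Fact 2.2 there are compact convex neighbourhoods $K_j$ of $0$ in $C$ such that
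$$f_j(K_j)\subset\rho K_j. \tag{1}$$
By homogeneity, every positive multiple of $K_j$ satisfies (1) as well.

### 4.1. Enlarging a face of slow growth

We call *window* any Hausdorff limit, along a subsequence, of sets $e^{-t_j}K_j\cap B$ with $t_j\in\mathbb R$. A window is a compact convex subset of $C$ containing $0$. We say that $x\in C$ is *slow* if it lies in the relative interior of some window and $r(f,x)<\sigma$.

**Proposition 4.1.** *If $x$ is slow and $V_x\neq V$, then there is a slow point $x'$ with $V_x\subsetneq V_{x'}$.*

*Proof.* Put $W=V_x$ and $u_j=u_{K_j,W}$. After extraction, $e^{-t_j}K_j\cap B$ converges to a window $D$ whose relative interior contains $x$. By Fact 2.3 we have $D\subset W$, so $u_j(t_j)\to0$.

Choose $\tau$ with $\max(\rho,r(f,x))<\tau<\sigma$. Let $N$ and $\eta$ be given by Lemma 3.2, and decrease $\eta$ so that $\eta<h_W$. By Lemma 3.1 there is a depth $t'_j$ with
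$$u_j(t'_j)=\eta.$$
Since $u_j$ is nonincreasing and $u_j(t_j)\to0$, we have $t'_j<t_j$ for large $j$.

Set $K'_j=e^{-t'_j}K_j$. After a further extraction, $K'_j\cap B$ converges to a window $D'$. It contains $D$, and it contains a point at distance $\eta$ from $W$. Let $x'$ be in the relative interior of $D'$. By Fact 2.3 we have $D'\subset V_{x'}$. In particular $x\in V_{x'}$, so $W\subset V_{x'}$. The inclusion is strict because $D'\not\subset W$.

It remains to bound $r(f,x')$. Set
$$F=\tau^{-N}f^N,\qquad F_j=\tau^{-N}f_j^N,\qquad z_m=F^m(x').$$
By (1) and $\rho<\tau$, the map $F_j$ sends $K'_j$ into itself. Choose $y_j\in K'_j$ converging to $x'$. For fixed $m$, the points $F_j^m(y_j)$ lie in $K'_j$ and converge to $z_m$ by Fact 2.1. Passing to the limit in the third point of Lemma 3.1 gives
$$\operatorname{dist}(z_m,W)\le\eta\max(1,\|z_m\|)\qquad\text{for every }m\ge0.$$

If $\|z_m\|\ge1$, then Lemma 3.2 applies and $\|z_{m+1}\|\le\|z_m\|$. If $\|z_m\|\le1$, then $\|z_{m+1}\|\le\|F(\mathbf 1)\|$. So the sequence $(z_m)$ is bounded. For $0\le i<N$ we have
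$$\|f^{Nm+i}(x')\|\le\|f^i(\mathbf 1)\|\,\tau^{Nm}\|z_m\|,$$
and therefore $r(f,x')\le\tau<\sigma$. ∎

### 4.2. Proof of point (a) of Theorem 1.1

By Fact 2.1 it suffices to prove lower semicontinuity. If it fails at $f$, there are $f_j\to f$ and $\rho,\sigma$ as above with $\sigma<r(f)$.

Taking $t_j\to\infty$ fast enough shows that $\{0\}$ is a window, so $0$ is slow. After at most $n$ applications of Proposition 4.1 we obtain a slow point $x$ with $V_x=V$. Then $x\in C^\circ$, so $r(f)=r(f,x)<\sigma$, a contradiction. ∎

## 5. The spectral radius of Lipschitz maps is Hölder continuous

In this section $f\in\mathcal H(C)$ is $1$-Lipschitz. We look for order intervals that are invariant with a margin, since these remain invariant under small perturbations.

### 5.1. A family of invariant intervals

**Lemma 5.1.** *For $\rho>r(f)$, the set of $y\in C$ with $f(y)+\mathbf 1\le\rho y$ has a least element $x(\rho)$. It lies in $C^\circ$ and satisfies*
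$$f(x(\rho))+\mathbf 1=\rho\,x(\rho). \tag{2}$$
*The map $\rho\mapsto x(\rho)$ is nonincreasing and locally Lipschitz.*

*Proof.* Apply Fact 2.2 with a number in $(r(f),\rho)$. A large multiple of the resulting vector belongs to the set, which is thus nonempty. The iterates of $0$ under $y\mapsto(f(y)+\mathbf 1)/\rho$ increase and stay below every element of the set. They therefore converge to its least element, which satisfies (2). In particular $x(\rho)\ge\mathbf 1/\rho$. The set grows with $\rho$, so $x(\rho)$ is nonincreasing.

Let $\rho<\rho'$ and suppose that $s=2(\rho'-\rho)\|x(\rho')\|$ is at most $1$. Then $y=(1+s)x(\rho')$ satisfies
$$f(y)+\mathbf 1=\rho y+(\rho'-\rho)y-s\mathbf 1\le\rho y.$$
Hence $x(\rho')\le x(\rho)\le(1+s)x(\rho')$, and
$$\|x(\rho)-x(\rho')\|\le2(\rho'-\rho)\|x(\rho')\|^2.$$
As $\|x(\cdot)\|$ is locally bounded, this proves the last claim. ∎

### 5.2. A differential inequality

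**Lemma 5.2.** *At every $\rho$ where $x=x(\rho)$ has a derivative $\dot x$, and for every $\theta\in(0,1]$,*
$$-\theta\,\dot x\ \ge\ x-(2/\theta)^n\mathbf 1.$$

*Proof.* By (2), the curve $f(x(\cdot))$ has derivative $x+\rho\dot x$. Fact A.1 in the appendix gives a linear map $A$ with $A(C)\subset C$ and $\|A\|\le1$, such that $Ax=f(x)$ and $A\dot x=x+\rho\dot x$. In other words,
$$(\rho-A)x=\mathbf 1,\qquad(\rho-A)\dot x=-x.$$
The first equation gives $Ax\le(\rho-1/\|x\|)x$. Since $x\in C^\circ$ and $A$ preserves $C$, the spectral radius of $A$ is less than $\rho$.

By their Neumann series, $R=(\rho-A)^{-1}$ and $R_\theta=(\rho+\theta-A)^{-1}$ preserve $C$, and $R_\theta\mathbf 1\le R\mathbf 1$. We have $x=R\mathbf 1$ and $\dot x=-R^2\mathbf 1$. The resolvent identity gives
$$x-R_\theta\mathbf 1=\theta RR_\theta\mathbf 1\le\theta R^2\mathbf 1=-\theta\dot x.$$
Finally $R_\theta\mathbf 1\le(2/\theta)^n\mathbf 1$ by Fact A.2. ∎

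**Proposition 5.3.** *For $0<\delta\le2n$ we have $\|x(r(f)+\delta)\|\le(8n/\delta)^n$.*

*Proof.* Let $\rho_1=r(f)+\delta$. The point $\|x(\rho_1)\|\mathbf 1-x(\rho_1)$ lies in $\partial C$. A supporting hyperplane there gives a linear form $\varphi$, nonnegative on $C$, with $\varphi(\mathbf 1)=1$ and $\varphi(x(\rho_1))=\|x(\rho_1)\|$. The function $G(\rho)=\varphi(x(\rho))$ is positive, nonincreasing and locally Lipschitz.

If $G(\rho_1)\le4^n$ there is nothing to prove. Otherwise $G>4^n$ on $(r(f),\rho_1]$. At almost every point of this interval we can apply Lemma 5.2 with $\theta=4G^{-1/n}$, and we obtain
$$-4G^{-1/n}\,G'\ \ge\ G-2^{-n}G\ \ge\ G/2.$$
This means that $(G^{-1/n})'\ge1/(8n)$. Integrating gives $G(\rho_1)^{-1/n}\ge\delta/(8n)$. ∎

### 5.3. Proof of point (b) of Theorem 1.1

We may assume $f\neq g$ and, after dividing both maps by $L$, that $L=1$. Let $\varepsilon=\|f-g\|$ and $\delta=8n\varepsilon^{1/n}$. By symmetry it suffices to show that $r(g)\le r(f)+\delta$.

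If $\delta>2n$, this holds because $r(g)\le1$. Otherwise, Proposition 5.3 shows that $x=x(r(f)+\delta)$ satisfies $\varepsilon\|x\|\le1$. Hence
$$g(x)\le f(x)+\varepsilon\|x\|\mathbf 1\le f(x)+\mathbf 1=(r(f)+\delta)\,x.$$
Since $x\in C^\circ$, we get $r(g)=r(g,x)\le r(f)+\delta$. ∎

## 6. Examples showing that points (a) and (b) are sharp

From now on $\mathcal P$ is the cone of positive semidefinite real $2\times2$ matrices, with $\mathbf 1$ the identity matrix $I$. We set $E=\operatorname{diag}(1,0)$.

### 6.1. A map not covered by the criterion of [LN13]

For $X\in\mathcal P^\circ$ set
$$f(X)=\Big(X^{-1}+\frac{E}{\operatorname{tr}X}\Big)^{-1}=X-\frac{XEX}{\operatorname{tr}X+X_{11}}.$$
The first expression shows that $f$ preserves the order, and the second that it extends to an element of $\mathcal H(\mathcal P)$ with $f(X)\le X$. For a unit vector $v\in\mathbb R^2$ we have $f(vv^T)=vv^T/(1+v_1^2)$. So $r(f)=1$, and every number in $[1/2,1]$ is an eigenvalue.

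### 6.2. Moduli of continuity

On $\mathbb R_+^n$ with the supremum norm, take a nilpotent Jordan block and add $\varepsilon\in(0,1)$ in its lower left corner. The spectral radius changes from $0$ to $\varepsilon^{1/n}$. So the exponent in (b) is optimal.

Now let $\omega:[0,\infty)\to[0,1]$ be continuous, concave and nondecreasing, with $\omega(0)=0$. The formula
$$f_\varepsilon(x_1,x_2)=\big(x_1\,\omega(x_2/x_1),\ \varepsilon x_1\big),$$
extended by $0$ where $x_1=0$, defines an element of $\mathcal H(\mathbb R^2_+)$ with $\|f_\varepsilon-f_0\|=\varepsilon$. We have $f_0^2=0$, while $f_\varepsilon(1,\varepsilon)\ge\omega(\varepsilon)(1,\varepsilon)$. Thus $r(f_\varepsilon)-r(f_0)\ge\omega(\varepsilon)$, and the convergence in (a) can be arbitrarily slow.

### 6.3. Maps defined only on the interior

For $X\in\mathcal P^\circ$ let $m(X)=\max\{s:sE\le X\}$. Let $E_\theta$ be the orthogonal projection onto the line of angle $\theta$. The maps
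$$f_\theta(X)=X+m(X)E_\theta$$
are continuous, order-preserving and homogeneous on $\mathcal P^\circ$. As $\theta\to0$ they converge to $f_0$ uniformly on $\mathcal P^\circ\cap B$.

We have $f_0^k(I)=\operatorname{diag}(2^k,1)$, so $r(f_0)=2$. For $0<\theta<\pi$, the linear form $\varphi(X)=\operatorname{tr}((I-E_\theta)X)$ is $f_\theta$-invariant, and $m(X)\le\varphi(X)/\sin^2\theta$. So the orbit of $I$ increases at most linearly, and $r(f_\theta)=1$. Continuity up to the boundary is therefore needed in (a).

## 7. Example where an unbounded orbit does not tend to infinity

### 7.1. Coordinates

For $z=x+iy$ with $y\geq 0$ set
$$M(z)=\begin{pmatrix}|z|^2&x\\x&1\end{pmatrix}.$$
Every element of $\mathcal P^\circ$ can be written uniquely as $X(s,z)=e^sM(z)/y$, with $s\in\mathbb R$ and $y>0$. Its determinant is $e^{2s}$.

Let $d$ be the distance of the hyperbolic metric $|dz|/y$. We have
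$$\operatorname{tr}\big(X(0,z')^{-1}X(0,z)\big)=2+\frac{|z-z'|^2}{yy'}=2\cosh d(z,z').$$
So the eigenvalues of this product are $e^{\pm d(z,z')}$, and
$$X(s,z)\le X(s',z')\iff s'-s\ge d(z,z'). \tag{3}$$

### 7.2. A family of order-preserving maps

Set $S=(|z|^2+e^6)^{1/2}$. The function $\log S\ge3$ plays the role of depth. We call a smooth function $q:[e^3,\infty)\to[0,2]$ *admissible* if
$$|q'(S)|\le\frac1{S\log S}.$$
Given such a $q$, define a vector field and a function on $\mathbb C$ by
$$Z(z)=q(S)+i\,\frac yS,\qquad \kappa(z)=-\frac1S+\frac2{S\log^2S}.$$
The field $Z$ is smooth, bounded by $3$, and tangent to the real axis. Its flow $z\mapsto z_t$ is thus complete and preserves the upper half-plane. We define
$$T(z)=z_1,\qquad b(z)=\int_0^1\kappa(z_t)\,dt,\qquad f_q\big(X(s,z)\big)=X\big(s+b(z),T(z)\big).$$
This is a homogeneous self-map of $\mathcal P^\circ$.

The second term of $\kappa$ has two purposes. It compensates for the variation of $q$ in the next lemma, and it is integrable along the orbit studied in Section 7.3.

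**Lemma 7.1.** *At every point of the upper half-plane, every Euclidean unit vector $v=(v_1,v_2)$ satisfies*
$$\langle v,dZ(v)\rangle-\frac1S+y\,|d\kappa(v)|\le0.$$

*Proof.* Write $z/|z|=\alpha+i\beta$, so that $\beta>0$, and set $D=\alpha v_1+\beta v_2$. Replacing $v$ by $-v$ if needed, we assume $D\ge0$. Put
$$\lambda=\frac{|z|^2}{S^2},\qquad\mu=\frac2{\log^2S}+\frac4{\log^3S}.$$
Both numbers lie in $[0,1]$. We have $dS(v)=|z|D/S$ and $d\kappa=(1-\mu)S^{-2}dS$. Hence $S$ times the left-hand side of the desired inequality equals
$$Q=|z|\,q'(S)\,v_1D-v_1^2+\lambda\beta D(1-v_2)-\lambda\mu\beta D.$$

We first bound the third term. The vector $(\alpha\beta,\beta^2-\tfrac12)$ has length $\tfrac12$, and its scalar product with $v$ is $\beta D-v_2/2$. So $\beta D\le(1+v_2)/2$, which gives
$$\lambda\beta D(1-v_2)\le v_1^2/2.$$

We now bound the first term. From $D\le|v_1|+\beta$ we get $D^2\le\tfrac12(v_1^2+D^2)+\beta D$, that is, $D^2\le v_1^2+2\beta D$. By admissibility, $\varepsilon=|z|\,|q'(S)|$ satisfies $\varepsilon^2\le\lambda/\log^2S$. In particular $\varepsilon^2\le1/9$ and $2\varepsilon^2\le\lambda\mu$. Therefore
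$$\varepsilon|v_1|D\ \le\ \frac{v_1^2}4+\varepsilon^2D^2\ \le\ \frac{v_1^2}2+\lambda\mu\beta D.$$
Together the two bounds give $Q\le0$. ∎

**Proposition 7.2.** *For every admissible $q$, the map $f_q$ extends to an element of $\mathcal H(\mathcal P)$.*

*Proof.* Let $w_t$ be a nonzero tangent vector at $z_t$ transported by the flow, and let $\ell_t=|w_t|/y_t$ be its hyperbolic length. With $v=w_t/|w_t|$, Lemma 7.1 gives
$$\frac{d\ell_t}{dt}=\ell_t\Big(\langle v,dZ(v)\rangle-\frac1S\Big)\le-|d\kappa(w_t)|.$$
Integrating over $t\in[0,1]$ yields $\ell_1+|db(w_0)|\le\ell_0$. Integrating this along the geodesic from $z$ to $z'$, we obtain
$$d(Tz,Tz')+|b(z)-b(z')|\le d(z,z').$$
By (3), the map $f_q$ preserves the order on $\mathcal P^\circ$.

We now extend it to the boundary. The map $(p,z)\mapsto pM(z)$ is a homeomorphism from $(0,\infty)\times\{y\ge0\}$ onto $\mathcal P\smallsetminus\mathbb R_+E$. For $y>0$ we have
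$$f_q(pM(z))=p\,c(z)\,M(Tz),\qquad c(z)=\exp\int_0^1\Big(\kappa-\frac1S\Big)(z_t)\,dt.$$
This formula is also defined and continuous for $y=0$.

Since $|z_t-z|\le3$ for $t\in[0,1]$, we have $c(z)\to1$ and $\|M(Tz)-M(z)\|=O(|z|)$ as $z\to\infty$. Moreover $\|M(z)\|\ge|z|^2$. So for $X=pM(z)$, the ratio $\|f_q(X)-X\|/\|X\|$ is a bounded function of $z$ which tends to $0$ at infinity. If $X$ tends to a nonzero multiple of $E$, then $z\to\infty$. Hence extending $f_q$ by the identity on $\mathbb R_+E$ gives a continuous map of $\mathcal P$. It is homogeneous and order-preserving by continuity. ∎

### 7.3. The orbit of the identity

Let $z_t=x_t+iy_t$, for $t\ge0$, be the trajectory of $z_0=i$. Write $S_t=S(z_t)$ and $s_t=\int_0^t\kappa(z_\tau)\,d\tau$. Then $f_q^k(I)=X(s_k,z_k)$.

**Lemma 7.3.** *Let $q$ be admissible.*

1. *The functions $y_t$ and $S_t$ increase to infinity.*
2. *For every $k\geq 0$ we have $1+(x_k/y_k)^2\le\operatorname{tr}f_q^k(I)\le e^{4/3}\big(2+(x_k/y_k)^2\big)$.*
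3. *We have $\det f_q^k(I)\to0$ and $r(f_q)=1$.*
4. *If $q$ is eventually equal to $0$, then $x_t/y_t\to0$. If $q$ is eventually equal to $2$, then $x_t/y_t\to\infty$.*

*Proof.* The function $x_t$ is nondecreasing, with $0\le x_t\le2t$. Moreover
$$\frac d{dt}\log y_t=\frac1{S_t}\ge\frac1{S_0+3t}.$$
This proves the first point.

Set $m_t=e^{s_t}y_t$. Since $\log S_t\ge\max(3,\log y_t)$,
$$0\le\frac d{dt}\log m_t=\frac2{S_t\log^2S_t}\le\frac2{\max(3,\log y_t)^2}\cdot\frac d{dt}\log y_t.$$
Therefore
$$0\le\log m_t\le\int_0^\infty\frac{2\,dh}{\max(3,h)^2}=\frac43.$$
We also have
$$\operatorname{tr}X(s_t,z_t)=m_t\Big(1+\frac{1+x_t^2}{y_t^2}\Big),\qquad\det X(s_t,z_t)=\frac{m_t^2}{y_t^2}.$$
As $y_t\ge1$, this gives the second point and the claim on the determinant. The trace of $f_q^k(I)$ is at least $1$ and is $O(k^2)$, so $r(f_q)=1$.

If $q$ is eventually $0$, then $x_t$ is eventually constant, so $x_t/y_t\to0$. If $q$ is eventually $2$, then $x_t\to\infty$, and for large $t$
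$$\frac d{dt}\log y_t\le\frac1{x_t}=\frac12\,\frac d{dt}\log x_t.$$
Thus $y_t=O(\sqrt{x_t})$ and $x_t/y_t\to\infty$. ∎

### 7.4. Proof of point (c) of Theorem 1.1

The integral of $1/(S\log S)$ diverges at infinity. So an admissible function which is eventually equal to one of the values $0$ and $2$ can be modified, beyond any given point, into an admissible function which is eventually equal to the other.

We construct admissible functions $q_j$, eventually $0$ for odd $j$ and eventually $2$ for even $j$, together with integers $k_1<k_2<\cdots$. Start with $q_1=0$. Given $q_j$, use Lemma 7.3 to choose $k_j$ so large that the trajectory associated with $q_j$ satisfies $S_{k_j}\ge j$ and
$$x_{k_j}/y_{k_j}\le1\ \text{ if $j$ is odd},\qquad x_{k_j}/y_{k_j}\ge j\ \text{ if $j$ is even}.$$
Then choose $q_{j+1}$ equal to $q_j$ on $[e^3,S_{k_j}+1]$. Since $S_t$ is increasing, this does not change the trajectory up to time $k_j$.

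The sequence $(q_j)$ is eventually constant on each bounded interval. Its limit $q$ is therefore admissible, and the associated trajectory satisfies all the inequalities above.

By Proposition 7.2 and Lemma 7.3, the map $f=f_q$ belongs to $\mathcal H(\mathcal P)$, preserves $\mathcal P^\circ$, and has spectral radius $1$. Along even $j$, the matrices $f^{k_j}(I)$ tend to infinity. Along odd $j$, they are bounded and their determinants tend to $0$, so they accumulate at a point of $\partial\mathcal P$. ∎

## Appendix A. Linearising Lipschitz maps

We prove the two facts used in Lemma 5.2. The first is a form of the chain rule for Clarke's generalised Jacobian [C, §2.6], combined with Euler's identity.

**Fact A.1.** *Let $f\in\mathcal H(C)$ be $1$-Lipschitz. Let $\gamma$ be a curve with $\gamma(0)=x\in C^\circ$, such that $\gamma$ and $f\circ\gamma$ are differentiable at $0$. Then there is a linear map $A:V\to V$ with*
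$$A(C)\subset C,\qquad\|A\|\le1,\qquad Ax=f(x),\qquad A\gamma'(0)=(f\circ\gamma)'(0),$$
*where $\|A\|$ is the operator norm on $V$.*

*Proof.* Take $s>0$ with $x+sB\subset C^\circ$. Let $\mathcal A_s$ be the compact convex set of linear maps $A$ such that $A(C)\subset C$, $\|A\|\le1$ and $\|Ax-f(x)\|\le2s$.

Suppose that $f$ is differentiable at $z\in x+sB$. Then $df_z$ preserves $C$ and has norm at most $1$. By homogeneity $df_z(z)=f(z)$. It follows that $df_z\in\mathcal A_s$.

Let $\|y-x\|<s$. By the theorems of Rademacher and Fubini, for almost every small $h\in V$ the map $f$ is differentiable at almost every point of the segment from $x+h$ to $y+h$. Integrating along this segment gives $f(y+h)-f(x+h)=A_h(y-x)$ with $A_h\in\mathcal A_s$. Letting $h\to0$, we find $A\in\mathcal A_s$ with
$$f(y)-f(x)=A(y-x).$$
Apply this to $y=\gamma(t)$ and divide by $t$. We conclude by compactness, letting $t\to0$ and then $s\to0$. ∎

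The second fact is a classical resolvent estimate.

**Fact A.2.** *Let $A:V\to V$ be linear, with $\|A\|\le1$ and spectral radius at most $\rho$. Then $\|(\rho+\theta-A)^{-1}\|\le(2/\theta)^n$ for $0<\theta\le1$.*

*Proof.* Extend the norm to the complexification of $V$ by $\|v\|=\max_{\phi}\|\operatorname{Re}(e^{i\phi}v)\|$. This does not change the norm of a real operator. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$, and set $p_k(X)=\prod_{i\le k}(X-\lambda_i)$ and $\zeta=\rho+\theta$. A telescoping sum and the Cayley–Hamilton theorem give
$$(\zeta-A)\sum_{k=0}^{n-1}\frac{p_k(A)}{p_{k+1}(\zeta)}=\sum_{k=0}^{n-1}\Big(\frac{p_k(A)}{p_k(\zeta)}-\frac{p_{k+1}(A)}{p_{k+1}(\zeta)}\Big)=\mathrm{id}.$$
We have $\|p_k(A)\|\le2^k$ and $|p_{k+1}(\zeta)|\ge\theta^{k+1}\ge\theta^n$. Summing over $k$ proves the estimate. ∎
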